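# Critical Temperature of the Weakly Attractive Quasi-2D Fermi Gas at Arbitrary Axial Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the BCS side of the quasi-2D BEC-BCS crossover, pairs are observed to condense above the temperature predicted for two dimensions, and the third dimension is a suspected cause. We calculate its effect exactly in the weak-coupling limit. We obtain the critical temperature, including its prefactor, for any axial potential and any number of filled subbands, and follow it through the opening of a new subband. With one filled subband, the third dimension always raises $T_c$. In a harmonic trap the gain is at least $2^{E_F/\hbar\omega_z}$, which exceeds the mean-field prediction. With two subbands, $T_c/T_F=C\,(k_Fa_{2D})^{-(7-\sqrt{17})/4}$ with an explicit coefficient $C$. The two- and three-dimensional Gor'kov–Melik-Barkhudarov factors are limits of the same formula.

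---

Ultracold Fermi gases make it possible to study how dimensionality affects pair condensation. Ries *et al.* [1] measured the phase diagram of the quasi-2D BEC-BCS crossover, and later experiments established algebraic coherence and superfluidity [2,3]. For $\ln(k_Fa_{2D})>0$, the critical temperatures of Ref. [1] lie above two-dimensional predictions. The authors pointed to axial excitations and to effects beyond the two-body sector as possible reasons.

Quantum Monte Carlo calculations [4,5] and a recent treatment of particle-hole fluctuations [6] address the strictly two-dimensional gas. For that gas, Petrov, Baranov, and Shlyapnikov [7] found the weak-coupling law

$$
\frac{T_c^{2D}}{T_F}=\frac{2e^{\gamma-1}}{\pi\,k_Fa_{2D}},\tag{1}
$$

where $\gamma$ is Euler's constant. The factor $1/e$ is due to the induced interaction of Gor'kov and Melik-Barkhudarov (GMB) [8,9]. Equation (1) requires $E_F\ll\hbar\omega_z$.

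Finite axial filling has been studied in mean-field theory [10,11], most completely for this system by Fischer and Parish [12], and with Gaussian pair fluctuations [13]. These approaches omit the induced interaction, which changes $T_c$ by a factor of order one even as the coupling vanishes. GMB corrections are known for lattices [14] and for two-band models with prescribed couplings [15]. To our knowledge, the prefactor for a confined layer at finite filling has not been determined. Here we derive it.

We consider a balanced gas with 3D scattering length $a<0$. It is uniform in the plane and confined by a smooth potential $U(z)$ with levels $\epsilon_n$ and real orbitals $\phi_n$. We set $\hbar=m=k_B=1$. Subband $n$ has chemical potential $\mu_n=\mu-\epsilon_n$. The set $O$ contains the filled subbands, with Fermi momenta $k_n=\sqrt{2\mu_n}$. As in Ref. [1], the Fermi energy is defined by the column density $n_\sigma$ per spin state:

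$$
E_F=T_F=k_F^2/2=2\pi n_\sigma=\sum_{n\in O}\mu_n .
$$

We write $f_{ll'}=\int f\phi_l\phi_{l'}\,dz$ for any function $f(z)$, and define

$$
I_{nmll'}=\int\phi_n\phi_m\phi_l\phi_{l'}\,dz,\qquad W_{nm}=I_{nnmm}\quad(n,m\in O).
$$

Let $w$ be the largest eigenvalue of $W$ and $u$ its positive unit eigenvector. The axial profiles of the pair field and of the density are proportional to

$$
d(z)=\frac1w\sum_{n\in O}u_n\phi_n^2,\qquad \rho(z)=\sum_{n\in O}\mu_n\phi_n^2 .
$$

Our main result is that, for $a\to0^-$ at fixed filling away from a subband threshold,

$$
\boxed{\,T_c=\frac{2e^\gamma}{\pi}\prod_{n\in O}\mu_n^{u_n^2}\;\exp\!\Big[-\frac1{2|a|w}+S_{pp}+S_H-S_{ph}+o(1)\Big]\,}\tag{2}
$$

The leading exponent is that of multiband BCS theory [10]. The three constants are independent of $a$:

$$
S_{pp}=\lim_{\delta\to0}\Big[\frac12\sum_{l,l'}d_{ll'}^2\,E_1(\delta D_{ll'})-\frac1{w\sqrt{4\pi\delta}}\Big],\tag{3}
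$$

$$
S_H=\frac4w\sum_{n\in O}\sum_{l\ne n}\frac{u_n\,d_{nl}\,\rho_{nl}}{\epsilon_l-\epsilon_n},\tag{4}
$$

$$
S_{ph}=\frac2{w^2}\sum_{n,m,l\in O}\sum_{l'}u_nu_m\,I_{nmll'}^2\,\big\langle p_{ll'}(|\mathbf k_n+\mathbf k_m|)\big\rangle .\tag{5}
$$

They describe virtual pair excitations, the distortion of the orbitals by the Hartree field, and the induced interaction. Here $E_1$ is the exponential integral, and the brackets average over the angle between the two Fermi momenta. The remaining quantities are

$$
D_{ll'}=\begin{cases}|\mu_l+\mu_{l'}|&l=l'\text{, or both empty},\\ |\epsilon_l-\epsilon_{l'}|&\text{exactly one filled},\\ (\epsilon_l-\epsilon_{l'})^2/(\mu_l+\mu_{l'})&l\ne l'\text{, both filled},\end{cases}\tag{6}
$$

$$
p_{ll'}(q)=\frac{B-\operatorname{sgn}(B)\operatorname{Re}\sqrt{B^2-4k_l^2q^2}}{2q^2},\qquad B=q^2+2(\epsilon_{l'}-\epsilon_l).\tag{7}
$$

The derivation is given in the Supplemental Material. It is a systematic diagrammatic expansion, of the same standing as those of Refs. [7,8].

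We first take a single filled subband and compare with Eq. (1) at the same $k_Fa_{2D}$. Equation (2) then gives $T_c=T_c^{2D}e^F$, and $F>0$ for every confining potential. For a harmonic trap with $x=E_F/\omega_z<1$,

$$
F(x)=\sum_{j\ge1}\Big\{-\Big(\frac{b_j}2-c_j\Big)\ln\Big(1-\frac xj\Big)+c_j\Big[\frac{2x}j-Q\Big(\frac xj\Big)\Big]\Big\},\tag{8}
$$

where $b_j=\binom{2j}{j}4^{-j}$, $c_j=4^{-j}b_j$, and

$$
Q(y)=\Big\langle\frac{2y}{1+2ys+\sqrt{(1+2ys)^2-4y^2s}}\Big\rangle,\qquad s=\cos^2\frac\theta2 .\tag{9}
$$

It follows that

$$
T_c\ge2^x\,T_c^{2D}\quad(0<x<1),\qquad F=x\ln2+0.237\,x^2+O(x^3).\tag{10}
$$

The logarithmic terms in Eq. (8) are the mean-field result. Their slope at $x=0$ is $\ln[(7+4\sqrt3)/8]=0.555$, as found by Fischer and Parish [12]. The exact slope is $\ln2=0.693$, which is the contribution of the two-body effective range alone [16].

The reason is a cancellation. At first order in $x$, Pauli blocking of axially excited pairs, Hartree distortion, and inter-subband screening contribute in the ratio $-1:2:-1$. The theory of Ref. [12] keeps only the first. Axial corrections beyond the two-body sector therefore begin at order $x^2$ in this limit.

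At larger filling, the power of $k_Fa_{2D}$ itself changes. In a harmonic trap,

$$
\frac{T_c}{T_F}=C(x)\,(k_Fa_{2D})^{-\beta},\qquad\beta=\frac{W_{00}}w,\tag{11}
$$

with $C(x)$ given for all fillings by Eq. (S8). Table I lists the first exponents. For two subbands, restricting the pairs to their center-of-mass ground state as in Ref. [12] would give $\beta=4/5$ instead of $0.719$. The two regimes are joined by Eq. (S11), which holds throughout the threshold region.

**Table I. Weak-coupling phase boundary in a harmonic trap.**

| Filling | $\beta$ | Prefactor |
|---|---|---|
| $0<x<1$ | $1$ | $0.417\,e^{F(x)}$ |
| threshold, $\lvert\mu_1\rvert\lesssim T_c$ | $(11-\sqrt{57})/4=0.863$ | from Eq. (S11) |
| $1<x<3$ | $(7-\sqrt{17})/4=0.719$ | Eq. (S8); $C(3/2)\approx0.53$ |

These fillings are experimentally relevant. At $\ln(k_Fa_{2D})=3.24$, Ref. [1] quotes a central density of $0.76\,\mu\mathrm m^{-2}$. With $\ell_z=551$ nm, this corresponds to $x\approx1.45$. At this coupling and $x=3/2$, Eq. (11) gives $T_c/T_F\approx0.05$, whereas Eq. (1) gives $0.016$.

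This comparison is only indicative, because the expansion parameter there is $2|a|w\approx0.7$. The measured transition points lie at still stronger coupling, outside the range of Eq. (2). Moreover, the bound $T_c\le T_F/8$ [17] rests on the in-plane sum rule and holds for any axial potential. Axial corrections can therefore be large, but they cannot account for the central value $0.167\,T_F$ reported in Ref. [1].

Equation (2) fixes the BCS end of the phase diagram as a function of axial filling, with no adjustable parameter. It provides a benchmark for many-body theories and Monte Carlo studies of confined gases. Homogeneous layers [3], in which $E_F/\hbar\omega_z$ can be varied at fixed $k_Fa_{2D}$, could test the predicted enhancement.

---

# SUPPLEMENTAL MATERIAL

## I. Reduction to the Fermi circles

We use the coupling $g=4\pi a$, the density of states $\nu=1/2\pi$ per subband and spin, and $\alpha=|g|\nu=2|a|$. We work in the eigenbasis of $U$ plus the Hartree potential.

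The pairing instability is the first pole of the $\uparrow\downarrow$ vertex at zero total momentum and frequency. This vertex is a geometric series in the particle-particle irreducible vertex and the propagator of a pair. For two atoms in the same filled subband, that propagator contains the singular term $\nu L_n$, with

$$
L_n=\ln\frac{2e^\gamma\mu_n}{\pi T}.
$$

For atoms in different subbands it stays finite as $T\to0$, because their Fermi circles have different radii. The particle-hole bubbles are also bounded.

Following the standard procedure [8,18], we assign each singular term to its Fermi circle at zero frequency. All remaining terms are collected in an $s$-wave amplitude $-\Lambda_{nm}/\nu$ between Fermi circles. The vertices approach their Fermi-surface values as a power of the distance, so the remaining terms contain no $\ln T$. Hence

$$
\Lambda=\alpha W+\alpha^2X+o(\alpha^2).
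$$

The full amplitude is $\Lambda(1-\mathsf L\Lambda)^{-1}$ with $\mathsf L=\operatorname{diag}(L_n)$. Its first pole occurs when

$$
\lambda_{\max}(\Lambda\mathsf L)=1.\tag{S1}
$$

Higher partial waves have amplitudes of order $\alpha^2$ and do not compete.

All entries of $W$ are positive, so $w$ is a simple eigenvalue. Write $L_n=L+\ln\mu_n$, where $L=O(1/\alpha)$. First-order perturbation theory for the eigenvalue gives

$$
1=\alpha wL+\alpha w\sum_nu_n^2\ln\mu_n+\alpha^2L\,u^TXu+o(\alpha).
$$

Solving for $L$ yields Eq. (2), with $u^TXu/w^2$ as the constant in the exponent.

## II. Second-order contributions

The contact interaction acts only between opposite spins. At second order there are then three contributions, $X=X^{pp}+X^H-X^{ph}$. A closed bubble between two vertices connects equal external spins and does not enter. The second-order self-energy affects $\Lambda$ only at order $\alpha^3$.

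**Virtual pairs.** We regularize a pair state of energy $E>0$ by the factor $e^{-\delta E}$. The free-space scattering length then fixes the bare coupling:

$$
\frac1{\alpha_\delta}=\frac1\alpha+\frac1\nu\int\frac{d^3p}{(2\pi)^3}\frac{e^{-\delta p^2}}{p^2}=\frac1\alpha+\frac1{\sqrt{4\pi\delta}} .
$$

A pair in subband $n$ scatters into the channel $(l,l')$ with amplitude $gI_{nnll'}$. With $\varepsilon=k^2/2$ and the Fermi function $f$, the propagator of this channel, in units of $\nu$, is

$$
\int_0^\infty d\varepsilon\,\frac{1-f(\varepsilon-\mu_l)-f(\varepsilon-\mu_{l'})}{2\varepsilon-\mu_l-\mu_{l'}} .
$$

There are four cases as $T\to0$ and $\delta\to0$.

- If both subbands are empty, the integral starts at $\varepsilon=0$ and equals $\frac12E_1(\delta|\mu_l+\mu_{l'}|)$.
- If only $l$ is filled, it starts at $\mu_l$ and equals $\frac12E_1(\delta|\epsilon_l-\epsilon_{l'}|)$.
- If both are filled and $l\ne l'$, pairs of holes add $\frac12\ln[(\mu_l+\mu_{l'})/|\epsilon_l-\epsilon_{l'}|]$ to the preceding value.
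- If $l=l'$ is filled, it equals $L_l+\frac12E_1(2\delta\mu_l)$.

After removing $L_l$, every case equals $\frac12E_1(\delta D_{ll'})$ with $D_{ll'}$ from Eq. (6). Including the counterterm,

$$
X^{pp}_{nm}=\lim_{\delta\to0}\Big[\frac12\sum_{l,l'}I_{nnll'}I_{mmll'}E_1(\delta D_{ll'})-\frac{W_{nm}}{\sqrt{4\pi\delta}}\Big].\tag{S2}
$$

The limit exists because of the short-time expansion of the axial heat kernel,

$$
\sum_{l,l'}I_{nnll'}I_{mmll'}\,e^{-t(\epsilon_l+\epsilon_{l'})}=\frac{W_{nm}}{\sqrt{4\pi t}}\,[1+O(t)].
$$

Integrating this with $dt/2t$ from $\delta$ produces exactly the subtracted divergence. Since $\sum_nu_nI_{nnll'}=w\,d_{ll'}$, Eq. (S2) gives Eq. (3).

**Distortion of the orbitals.** The Hartree potential is $g\nu\rho(z)=-\alpha\rho(z)$. It changes the orbitals by

$$
\delta\phi_n=\alpha\sum_{l\ne n}\frac{\rho_{nl}}{\epsilon_l-\epsilon_n}\,\phi_l .
$$

Inserting this into $W$ gives

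$$
X^H_{nm}=2\sum_{l\ne n}\frac{I_{mmnl}\,\rho_{nl}}{\epsilon_l-\epsilon_n}+(n\leftrightarrow m),\tag{S3}
$$

and hence Eq. (4).

The Hartree field also shifts each $\mu_n$ by $O(\alpha)$. Because $\nu$ does not depend on energy, this changes $\ln T_c$ only by $O(\alpha)$. Equation (2) therefore holds both at fixed $\mu$ and at fixed density.

**Induced interaction.** Consider the crossed diagram for $(n,\pm\mathbf k_n)\to(m,\pm\mathbf k_m)$. Each vertex joins one incoming line, one outgoing line, and an intermediate particle-hole pair $(l,l')$. The diagram is the repulsion

$$
g^2\sum_{l,l'}I_{nmll'}^2\,\Pi_{ll'}(|\mathbf k_n+\mathbf k_m|),\qquad
\Pi_{ll'}(q)=\int\frac{d^2p}{(2\pi)^2}\frac{f_l(\mathbf p)-f_{l'}(\mathbf p+\mathbf q)}{\xi_{l'}(\mathbf p+\mathbf q)-\xi_l(\mathbf p)},
$$

where $\xi_l=p^2/2-\mu_l$ and $f_l=f(\xi_l)$. The part proportional to $f_l$ is

$$
\mathrm P\!\int_{p<k_l}\frac{d^2p}{(2\pi)^2}\frac2{B+2\mathbf p\cdot\mathbf q}
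=2\nu\operatorname{sgn}(B)\operatorname{Re}\int_0^{k_l}\frac{p\,dp}{\sqrt{B^2-4p^2q^2}}=\nu\,p_{ll'}(q).
$$

The part proportional to $f_{l'}$ follows by exchanging the indices. Thus

$$
X^{ph}_{nm}=2\sum_{l\in O}\sum_{l'}I_{nmll'}^2\,\langle p_{ll'}\rangle,\tag{S4}
$$

which gives Eq. (5). For two filled subbands, $p_{ll'}+p_{l'l}=1$ whenever $q\le k_l+k_{l'}$.

## III. One filled subband

Here $u_0=d_{00}=1$ and $\mu_0=E_F$. Let $\Delta_l=\epsilon_l-\epsilon_0$ and $y_l=2E_F/\Delta_l<2$.

We eliminate $a$ in favor of the two-body binding energy $E_B=a_{2D}^{-2}$. At weak coupling this $a_{2D}$ coincides with the 2D scattering length. The bound state obeys Eq. (S1) in the absence of a medium, so

$$
\frac1{\alpha w}=\ln(k_Fa_{2D})+S^0_{pp}+o(1).
$$

Here $S^0_{pp}$ is Eq. (3) with $D_{00}=2E_F$ and $D_{ll'}=\Delta_l+\Delta_{l'}$ otherwise. The channels with $l=0$ or $l'=0$ cancel in $S_{pp}-S_{pp}^0$.

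Next, $\rho_{0l}=E_Fw\,d_{0l}$ gives $S_H=2\sum_{l\ge1}d_{0l}^2\,y_l$. In Eq. (5) we have $q^2=8E_Fs$, which gives $S_{ph}=1+\sum_{l\ge1}d_{0l}^2\,Q(y_l)$. The leading 1 is the factor $1/e$ of Eq. (1). Altogether,

$$
F=-\frac12\sum_{l,l'\ge1}d_{ll'}^2\ln\Big(1-\frac{2E_F}{\Delta_l+\Delta_{l'}}\Big)+\sum_{l\ge1}d_{0l}^2\,[2y_l-Q(y_l)].\tag{S5}
$$

**Lower bound.** For $0\le y\le2$,

$$
(1+2ys)^2-4y^2s=(1-2ys)^2+4ys(2-y)\ge(1-2ys)^2 .
$$

The denominator in Eq. (9) is therefore at least 2, and $Q(y)\le y$. Using also $-\ln(1-t)\ge t$, we obtain for every confining potential

$$
F\ge E_F\sum_{(l,l')\ne(0,0)}\frac{d_{ll'}^2}{\Delta_l+\Delta_{l'}}>0.\tag{S6}
$$

**First-order cancellation.** Expanding Eq. (9) gives $Q=y-y^2+O(y^3)$. The bound (S6) is thus attained at first order in $E_F$. Its right side is the linear energy dependence of the vacuum pair propagator, that is, the effective-range term.

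Relative to this term, each level $l$ contributes $-y_ld_{0l}^2$ from Pauli blocking, $+2y_ld_{0l}^2$ from $S_H$, and $-y_ld_{0l}^2$ from $S_{ph}$. Their sum is a three-body interaction without derivatives. Such an interaction must vanish for two spin components, so the cancellation independently checks the signs and multiplicities of Sec. II.

## IV. Harmonic confinement

We set $\omega_z=\ell_z=1$, so that $W_{00}=1/\sqrt{2\pi}$. The scattering length is [19]

$$
a_{2D}=\sqrt{\pi/A}\,\exp[1/(\alpha W_{00})],\qquad A=0.905 .
$$

**Matrix elements.** Let $h_{2j}=(-1)^j\sqrt{c_j}$, and let $h'_l=\frac12\sqrt l\,h_{l-1}$ for odd $l$. Gaussian integration and the recurrence $\sqrt2z\,\phi_l=\sqrt{l+1}\,\phi_{l+1}+\sqrt l\,\phi_{l-1}$ give

$$
\frac{I_{000l}}{W_{00}}=h_l,\quad \frac{I_{011l}}{W_{00}}=\frac{1-l}2h_l,\quad \frac{I_{001l}}{W_{00}}=h'_l,\quad \frac{I_{111l}}{W_{00}}=\frac{4-l}2h'_l .\tag{S7}
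$$

The first two hold for even $l$ and the last two for odd $l$. These elements vanish for the other parity.

**One subband.** Here $d_{0,2j}^2=c_j$. Separating center-of-mass and relative motion gives $\sum_{l+l'=2j}d_{ll'}^2=b_j$. Equation (S5) then becomes Eq. (8).

Since $\sum_jb_j/j=2\ln2$, Eq. (S6) becomes $F\ge x\ln2$. The quadratic coefficient in Eq. (10) is $\sum_j(b_j/4+c_j/2)/j^2$. The mean-field slope follows from $\sum_jc_j/j=2\ln[4(2-\sqrt3)]$.

**Any number of subbands.** Expand $\sqrt{W_{00}}\,d=\sum_N\kappa_N\Phi_N$ in the normalized center-of-mass oscillator states $\Phi_N$. The sum is finite, and $\sum_N\kappa_N^2=\beta$.

If $D_{ll'}$ is replaced by $|\mu_l+\mu_{l'}|$ in all channels, Eq. (3) depends only on the total axial energy. In the center-of-mass basis, the state with quantum numbers $N$ and $2j$ has weight $\kappa_N^2b_j$. The result is

$$
\sum_N\kappa_N^2\Big[\frac12\ln\frac A{2\pi}+r\Big(\mu_0-\frac N2\Big)\Big],\qquad
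r(v)=-\frac12\ln|v|-\frac12\sum_{j\ge1}b_j\ln\Big|1-\frac vj\Big| .
$$

The constant is fixed by the known binding energy $E_B=a_{2D}^{-2}$. Restoring the true $D_{ll'}$ adds

$$
S_P=\sum_{n\in O}\sum_{l\ne n}d_{nl}^2\ln\Big|\frac{\mu_n+\mu_l}{\mu_n-\mu_l}\Big| .
$$

Finally, $1/(\alpha W_{00})-\frac12\ln(A/2\pi)=\ln(k_Fa_{2D})-\frac12\ln x$. This gives Eq. (11) with

$$
\ln C=\ln\frac{2e^\gamma}{\pi x}+\frac\beta2\ln x+\sum_{n\in O}u_n^2\ln\mu_n+\sum_N\kappa_N^2\,r\Big(\mu_0-\frac N2\Big)+S_P+S_H-S_{ph}.\tag{S8}
$$

**Two subbands.** For $1<x<3$ we have $\mu_{0,1}=(x\pm1)/2$ and

$$
\frac W{W_{00}}=\begin{pmatrix}1&1/2\\1/2&3/4\end{pmatrix},\qquad \frac1\beta=\frac{7+\sqrt{17}}8,\qquad\frac{u_1}{u_0}=\frac{\sqrt{17}-1}4 .
$$

From $\phi_1^2=\sqrt{W_{00}}\,(\Phi_0/2+\Phi_2/\sqrt2)$ we find $\kappa_0^2=u_0^2$ and $\kappa_2^2=\beta^2u_1^2/2$. All other input is contained in Eq. (S7).

The part of $S_{ph}$ with both intermediate subbands filled is elementary:

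$$
\beta^2\Big[u_0^2\Big(1+\frac{k_1}{4k_0}\Big)+u_0u_1+\frac{13}{16}u_1^2\Big].
$$

The remaining sums in $S_P$, $S_H$, and $S_{ph}$ converge geometrically. Summing them by hand at $x=3/2$ gives:

| $\sum u_n^2\ln\mu_n$ | $\sum\kappa_N^2r$ | $S_P$ | $S_H$ | $S_{ph}$ | $\ln C$ |
|---|---|---|---|---|---|
| $-0.386$ | $0.645$ | $-0.040$ | $0.148$ | $0.87$ | $-0.64$ |

## V. Opening of a subband

Suppose that $|\mu_j|$ is much smaller than the level spacings for some $j\ge1$. Here $\mu_j$ includes the interaction shift of the band edge, which is much larger than $T_c$. We keep subband $j$ in the matrix $\Lambda$ for either sign of $\mu_j$, set $D_{jj}=2\mu_0$, and retain its pair propagator in full:

$$
L_j=\int_0^\infty d\varepsilon\Big[\frac{\tanh[(\varepsilon-\mu_j)/2T]}{2(\varepsilon-\mu_j)}-\frac1{2(\varepsilon+\mu_0)}\Big].\tag{S9}
$$

With this choice, all terms in Eqs. (S2)–(S4) are continuous at $\mu_j=0$, with one exception. The term $l=l'=j$ in $X^{ph}_{jj}$ jumps from $0$ to $W_{jj}^2$. Let $X^*$ be the value of $X$ at threshold without this term.

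The exceptional term is the polarization of the small Fermi sea of subband $j$. It needs two modifications.

First, it falls off as $\mu_j/\varepsilon$ when either external pair has energy $\varepsilon\gg\mu_j$. For $\mu_j\gg T$, write $L_j=\ell+\ln(\mu_j/T)+O(1)$ with $\ell=\frac12\ln(\mu_0/\mu_j)$. The term acts only on the part $L_j-\ell$ of each external logarithm. Its weight in the eigenvalue is therefore reduced by $(1-\ell/L_j)^2$.

Second, each of its vertices carries total momentum of order $k_j$ and energy of order $\mu_j$. At these scales, the pair propagator of subband $j$ equals $\ell+O(1)$. That of a deeper subband $n$ equals $\ln[\mu_n/(k_nk_j)]+O(1)$, which is also $\ell+O(1)$. Since $\alpha\ell$ may be of order one, we sum both ladders. This replaces $W_{jj}$ by $[W(1-\alpha\ell W)^{-1}]_{jj}$.

The inverse is regular. At $T_c$ we have $L_j\ge\ell$ and $L_n\ge2\ell$ for $n<j$, up to constants. Equation (S1) and the positivity of $W$ then keep $\alpha\ell w$ below 1 by a finite margin.

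The other second-order diagrams require no such resummation:

- In diagrams with an internal line in a deep subband, small pair momenta $P$ have a weight that vanishes as a power of $P$.
- The bubble $\Pi_{jj}$ is suppressed by a power of $k_j$ unless all external lines belong to subband $j$.
- The bubbles of deep subbands remain static for scattering within subband $j$, because the frequency transfer $\sim q^2$ is much smaller than $k_nq$.

For $\mu_j\lesssim T$, the exceptional term acts on no large logarithm and is negligible. We therefore define

$$
Y=\Big(1-\frac\ell{L_j}\Big)^2\big[W(1-\alpha\ell W)^{-1}\big]_{jj}^2\quad(\mu_j>T),\qquad Y=0\quad(\mu_j\le T).\tag{S10}
$$

Throughout the threshold region, $\ln T_c$ is then determined to accuracy $o(1)$ by

$$
\lambda_{\max}\Big\{\big[\alpha W+\alpha^2(X^*-Y\,e_je_j^T)\big]\,\mathsf L\Big\}=1,\tag{S11}
$$

where $e_j$ is the unit vector of subband $j$.

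For $\mu_j\gg T$ and $\alpha\ell\ll1$, we have $Y\to W_{jj}^2$ and recover Eq. (2). Below the first harmonic threshold, $L_1=\frac12\ln(\mu_0/|\mu_1|)$. For $\alpha L_1\ll1$ this adds $(W_{01}/W_{00})^2L_1=L_1/4$ to $\ln T_c$, in agreement with the term $-\frac18\ln(1-x)$ of Eq. (8).

At threshold, $L_1=L_0/2+O(1)$. The largest eigenvalue of $W\operatorname{diag}(1,\frac12)/W_{00}$ is $(11+\sqrt{57})/16$, and its inverse is the middle entry of Table I.

## VI. Three-dimensional limit

As a further check, we repeat the derivation for a periodic slab of thickness $L_z$ with $M$ filled plane-wave subbands. The pairs are now $(n,-n)$. We have $u_n=M^{-1/2}$, $w=M/L_z$, and $S_H=0$.

Let $L_z\to\infty$ away from thresholds, with $K=\sqrt{2\mu}$. Then $w\to K/\pi$ and

$$
\sum_nu_n^2\ln\mu_n\to\int_0^1\ln[\mu(1-t^2)]\,dt=\ln(4\mu/e^2).
$$

The term $S_{pp}$ tends to a multiple of $\int\ln|1-K^2/k_z^2|\,dk_z=0$.

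The Fermi circles are equally spaced in $k_z$, so they cover the Fermi sphere uniformly. Thus $S_{ph}$ becomes the spherical average of the normalized 3D Lindhard function, which is $(1+\ln4)/3$ [8,9]. The result is

$$
T_c=\frac{8e^{\gamma-2}}\pi\,(4e)^{-1/3}\,\mu\,e^{-\pi/(2K|a|)},
$$

which is the GMB formula. For $M=1$, the same expression gives $S_{ph}=1$.

## VII. Accuracy and range of validity

**Berezinskii-Kosterlitz-Thouless transition.** Equation (S1) locates the pairing instability. Below it, the superfluid density grows linearly in $1-T/T_c$, with a coefficient of the order of the total density. The Nelson–Kosterlitz condition $T=\pi n_s/8$ is therefore met at a relative distance of order $T_c/E_F$, up to logarithmic factors [20]. This distance is exponentially small in $1/\alpha$, so Eq. (2) also gives the superfluid transition temperature.

**Higher orders.** Third-order terms in $\Lambda$ generically change $\ln T_c$ by $O(|a|w)$. We have not calculated them. They can be appreciable at the couplings of Ref. [1]. Interactions also move the first harmonic threshold to $x=1+\alpha W_{00}/2+O(\alpha^2)$.

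**Order of limits.** We take $a\to0^-$ at fixed confinement, so $T_c$ is small compared with the level spacings. The regime $\hbar\omega_z\lesssim k_BT_c$ and the strongly interacting crossover are not covered. As in Refs. [7,8], we do not prove convergence of the diagrammatic expansion.
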